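\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Og}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\title{A short construction of log smooth models\\ for tame elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
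Overkamp and Smeets proved that either of two tameness conditions on the cohomology of an elliptic surface yields a regular log smooth model, after a modification of the singular fibres. We give a short proof of their theorem by resolving the branch divisor of a Weierstrass equation explicitly. The only existence theorem for log smooth models that we use is the one for a curve over a discretely valued field.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $\Og_K$ whose residue field is algebraically closed of characteristic $p\neq 2,3$; the value $p=0$ is allowed. Write $K$ for its fraction field and $\Ks\subseteq\ol K$ for a separable and an algebraic closure. A bar denotes base change to $\ol K$, and $\ell$ is a prime different from $p$.

\begin{definition}
By an \emph{elliptic surface} over $K$ we mean a morphism $f\colon X\to C$ which has a section and whose generic fibre is a smooth curve of genus one. Here $X$ is a surface and $C$ is a curve, both smooth, projective and geometrically integral over $K$. It is \emph{minimal} if $X$ is the minimal regular model over $C$ of its generic fibre. Its \emph{discriminant locus} is the reduced divisor $D\subseteq C$ of points with non-smooth fibre.
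\end{definition}

Let $P\subseteq\Gal(\Ks/K)$ be the wild inertia group. It is a pro-$p$ group, and is trivial if $p=0$. A Galois representation is \emph{tame} if $P$ acts trivially on it, and a finite \'etale $K$-scheme is \emph{tame} if $P$ fixes its $\ol K$-points. We shall prove the following theorem of Overkamp and Smeets \cite[Theorems 1.2 and 5.2]{OS}. Their two cohomological conditions are recalled in Section~\ref{sec:tame}.

\begin{theorem}\label{main}
Let $f\colon X\to C$ be a minimal elliptic surface over $K$ satisfying Condition~1 or Condition~2. Let $A$ be an effective divisor on $C$, \'etale and tame over $K$ and disjoint from $D$, such that
\[
\deg D+\deg A+2g(C)>2 .
\]
Then there is a morphism $\phi\colon\mathscr X\to\mathscr C$ of regular, flat, projective $\Og_K$-schemes, with $\mathscr C_K=C$, such that:
\begin{enumerate}
\item[(i)] $\mathscr X$ and $\mathscr C$ are log smooth over $\Og_K$ for the log structures of the special fibres; in particular, $\mathscr X_K$ is smooth;
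\item[(ii)] $\phi_K=f\circ\mu$ for a projective birational morphism $\mu\colon\mathscr X_K\to X$ which is an isomorphism over $C\setminus D$.
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{OS}, which has two halves. The first shows that $D$ is \'etale and tame. It uses Tate's algorithm over imperfect residue fields, global Weierstrass and N\'eron models, Leray spectral sequences and the Mordell--Weil theorem. The second applies Saito's extension theorem for families of curves \cite[Theorem 1]{Sai04}, first to $C$ and then to $f$ over a two-dimensional model of $C$. It ends by removing the horizontal log structure through a construction of charts.

We keep this division and simplify both halves. The first reduces to two properties of a curve of negative self-intersection, and to two numerical bounds which are smaller than $p$ (Sections~\ref{sec:sep} and~\ref{sec:tame}). In the second, the Jacobian criterion removes horizontal log structure in a few lines (Section~\ref{sec:pairs}), and Saito's theorem over a two-dimensional base is no longer needed. Instead, we view the elliptic curve as a double cover of a line. Wherever branch points collide, the branch divisor has a binomial equation, and blowing up intersections of boundary components resolves it (Section~\ref{sec:model}). For the base curve we quote the theorem of Saito and Stix \cite{Sai87,Sai04,Stix}. No result of \cite{OS} is used.

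Several ideas below have earlier sources. The exact sequence used for Condition~2 is taken from \cite{OS}, and Lemma~\ref{boundary}(i) is a case of their Proposition~4.2. Proposition~\ref{model} also follows from Saito's theorem; our contribution there is the direct proof. Blowing up the base of a Weierstrass fibration and then resolving a double cover is the method of Miranda \cite{Mir}, extended by Szyd\l o \cite{Szy}; we arrange it so that each step preserves log smoothness. Lemma~\ref{separate} combines a step of Horikawa's resolution of double covers \cite{Hor} with a variant of Goward's algorithm \cite{Gow}. The comparison of differences of roots in Lemma~\ref{cases} is familiar from quasi-ordinary singularities \cite{Lip}.

\section{Singular fibres over imperfect fields}\label{sec:sep}

From now on, $f\colon X\to C$ is a minimal elliptic surface over $K$. Recall that a component $\Gamma$ of a reducible geometric fibre $F$ of any elliptic surface has $\Gamma^2<0$, because $F$ is connected and $\Gamma\cdot F=0$.

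\begin{proposition}\label{etale}
The divisor $D$ is \'etale over $K$.
\end{proposition}

\begin{proof}
We may assume that $K$ has characteristic $p\geq5$. It suffices to find a point of $X(\Ks)$ on each singular fibre $F$ of $\ol f$.

Suppose that $F$ is reducible, and let $\Gamma$ be a component. Since $\Gamma^2<0$, we have $H^0(\Gamma,\Og_\Gamma(\Gamma))=0$. This is the tangent space of the Hilbert scheme at $[\Gamma]$, so $\mathrm{Hilb}_{X/K}$ is unramified over $K$ at that point. Hence $\Gamma$ descends to a geometrically integral curve over $\Ks$, and such a curve has a $\Ks$-point.

Suppose that $F$ is irreducible. It is reduced because $f$ has a section, so it is a nodal or cuspidal cubic. In suitable formal coordinates at its singular point $z$, the map $\ol f$ is given by a unit times $v^2-u^n$, with $n\in\{2,3\}$. As $6$ is invertible, the unit can be absorbed into $u$ and $v$. The zero scheme of $df\colon f^*\Omega^1_{C/K}\to\Omega^1_{X/K}$ therefore has, over $\ol K$, an isolated point of length $n-1\leq2$ at $z$. This scheme is defined over $K$, so the length is divisible by the inseparable degree of the field of definition of $z$. That degree is a power of $p$, and hence equals $1$.
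\end{proof}

\begin{lemma}\label{drop}
Every singular fibre $F$ of $\ol f$ satisfies $\dim H^1(F,\F_\ell)\leq1$.
\end{lemma}

\begin{proof}
Minimality is equivalent to the canonical class having non-negative degree on every integral curve in a fibre \cite[\S9.3]{Liu}. The geometric components of such a curve are Galois conjugate, so the property passes to $\ol X$. Thus $\ol f$ is minimal, and $F$ is one of the singular fibres in the Kodaira--N\'eron list. These have rational components and at most one loop.
\end{proof}

\section{Wild inertia and the discriminant locus}\label{sec:tame}

The two conditions of \cite{OS} are as follows.

\begin{itemize}
\item Condition 1: \emph{There is an elliptic surface $f'\colon X'\to C$, birational to $X$ over $C$, whose singular geometric fibres are all reducible, and for which every $H^i(\ol{X'},\Q_\ell)$ is tame.}
\item Condition 2: \emph{There is a finite, generically \'etale cover $\epsilon\colon C'\to C$ by a regular integral curve such that $\mathcal G:=\epsilon^*R^1f_*\F_\ell$ is constant at the generic point of $C'$, and $H^1(\ol C,\F_\ell\oplus\ol\epsilon_*\ol{\mathcal G})$ is tame.}
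\end{itemize}

\begin{proposition}\label{tame}
Under either condition, both $H^1(\ol C,\F_\ell)$ and $D$ are tame.
\end{proposition}

\begin{proof}
We may assume that $p\geq5$.

\emph{Condition 1.} The section embeds $H^1(\ol C,\Q_\ell)$ in $H^1(\ol{X'},\Q_\ell)$. So the lattice $H^1(\ol C,\Z_\ell)$ is tame, as is its quotient $H^1(\ol C,\F_\ell)$. Let $c\in D(\ol K)$. The fibre of $\ol{f'}$ over $c$ is singular, since a smooth model would be the minimal one. It is therefore reducible; let $\Gamma$ be a component. An element $\tau\in P$ acts trivially on $\Q_\ell(1)$, and so fixes the class of $\Gamma$ in $H^2(\ol{X'},\Q_\ell(1))$. Hence
\[
\tau\Gamma\cdot\Gamma=\Gamma^2\neq0 .
\]
The curves $\tau\Gamma$ and $\Gamma$ thus lie in the same fibre, that is, $\tau c=c$.

\emph{Condition 2.} Here $H^1(\ol C,\F_\ell)$ is tame by assumption. Since $C'$ is normal, a trivialisation of $\mathcal G$ at the generic point extends to a map $\mathcal G\to\F_\ell^2$ on $C'$. Its kernel and its cokernel $\mathcal Q$ have finite support. The kernel has no higher cohomology over $\ol K$, so we obtain an equivariant exact sequence
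\[
H^0(\ol{C'},\F_\ell^2)\longrightarrow H^0(\ol{C'},\ol{\mathcal Q})\longrightarrow H^1(\ol{C'},\ol{\mathcal G})=H^1(\ol C,\ol\epsilon_*\ol{\mathcal G}).
\]
The last term is tame. The first has dimension $2n$, where $n$ is the number of connected components of $\ol{C'}$.

Let $O\subseteq D(\ol K)$ be a $P$-orbit. For $c\in O$, let $Q_c$ be the direct sum of the stalks of $\ol{\mathcal Q}$ at the points above $c$. These stalks are non-zero by Lemma~\ref{drop} and proper base change, and every component of $\ol{C'}$ has a point above $c$. So the spaces $Q_c$, which $P$ permutes transitively, have a common dimension $d\geq n$. By the exact sequence, $P$ acts trivially on the cokernel of
\[
H^0(\ol{C'},\F_\ell^2)\longrightarrow\bigoplus_{c\in O}Q_c .
\]
A single summand $Q_c$ therefore surjects onto this cokernel, which gives $|O|\,d\leq2n+d\leq3d$. Since $|O|$ is a power of $p\geq5$, it equals $1$.
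\end{proof}

\begin{remark}
Two points in the wording of Condition~2 differ from \cite{OS}. First, the sheaf is written there with a modification $f'$ in place of $f$. It is the same sheaf, as blowing up points does not change $R^1f_*\F_\ell$. Second, the finiteness of $\epsilon$ is left implicit there, although the proof uses it. One cannot allow $C'$ to omit the points above $D$. For example, take $\ell=2$, $C=\Ps^1$ and $C'=C\setminus D$, and twist a constant elliptic curve with rational $2$-torsion by a separable polynomial with wildly ramified roots. The group in Condition~2 then vanishes. But a surface $\mathscr X_K$ as in Theorem~\ref{main} has tame cohomology \cite{Nak}, so Condition~1 would hold and $D$ would be tame.
\end{remark}

\section{Changing the boundary of a log smooth pair}\label{sec:pairs}

Give $S=\Spec\Og_K$ the log structure of its closed point, and let $\pi$ be a uniformiser.

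\begin{definition}
A \emph{log smooth pair} $(V,\partial)$ consists of a regular scheme $V$, flat and of finite type over $S$, and a strict normal crossings divisor $\partial$ containing the special fibre, such that $V$ is log smooth over $S$ for the log structure defined by $\partial$.
\end{definition}

We write $\Omega_V$ for log differentials over $S$, and use three standard criteria for fine log schemes.
\begin{enumerate}
\item[(L1)] Suppose that $V\to W$ has a chart $Q\to Q'$ such that $Q^{\rm gp}\to Q'^{\rm gp}$ is injective, the torsion of its cokernel has order invertible on $V$, and $V\to W\times_{\Spec\Z[Q]}\Spec\Z[Q']$ is smooth. Then $V\to W$ is log smooth. It is log \'etale if, in addition, the cokernel is finite and the last map is \'etale \cite[(3.5), (3.6)]{Kato}.
\item[(L2)] A morphism $h\colon V\to W$ of log smooth $S$-schemes is log smooth if $h^*\Omega_W\to\Omega_V$ is locally split injective \cite[(3.12)]{Kato}.
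\item[(L3)] Let $V\to W$ be a strict closed immersion with ideal $I$, where $W$ is log smooth over $S$. Then $V$ is log smooth over $S$ if and only if $d\colon I/I^2\to\Omega_W|_V$ is locally split injective \cite[\S IV.3.2]{Ogus}.
\end{enumerate}

\begin{lemma}\label{boundary}
Let $(V,\partial)$ be a log smooth pair.
\begin{enumerate}
\item[(i)] If $\partial=\partial_0+H$ and no component of $H$ lies in the special fibre, then $(V,\partial_0)$ is a log smooth pair.
\item[(ii)] If $h$ is a function on $V$ and $dh\in\Omega_V$ vanishes at no point of $H=\{h=0\}$, then $(V,\partial+H)$ is a log smooth pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Working locally, let $V$ be affine, let $t_1,\dots,t_r$ define the components of $\partial_0$, and let $t_{r+1},\dots,t_s$ define those of $H$. Then $\pi=t_0t_1^{n_1}\cdots t_r^{n_r}$ for a unit $t_0$. Extend these functions to generators $t_0,\dots,t_N$ of the $\Og_K$-algebra $\Og(V)$. They define a closed immersion, with ideal $I$ say, of $V$ into
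\[
W=\Spec\Og_K[\xi_0^{\pm1},\xi_1,\dots,\xi_N]/(\xi_0\xi_1^{n_1}\cdots\xi_r^{n_r}-\pi).
\]
For $j\in\{r,s\}$, let $W_j$ be $W$ with the log structure generated by $\xi_1,\dots,\xi_j$. It is log smooth over $S$ by (L1), applied to the chart $\N\to\Z\oplus\N^j$, $1\mapsto(1,n_1,\dots,n_r,0,\dots,0)$. The immersions $(V,\partial)\to W_s$ and $(V,\partial_0)\to W_r$ are strict. By (L3), the composite
\[
I/I^2\longrightarrow\Omega_{W_r}|_V\longrightarrow\Omega_{W_s}|_V
\]
is locally split injective. Hence so is the first arrow, and (L3) gives the claim.

(ii) Let $v\in H$, and let $t_1,\dots,t_r$ define the components of $\partial$ through $v$. Since $dt_i=t_i\,d\log t_i$, the differential of any element of $\mathfrak m_v^2+(t_1,\dots,t_r)$ vanishes at $v$. So $h$ is not in this ideal, and $\partial+H$ has strict normal crossings at $v$. By (L2), $h\colon V\to\A^1_S$ is log smooth near $v$, where $\A^1_S$ has the log structure pulled back from $S$. By base change, $(V,\partial+H)$ is log smooth near $v$ over $\A^1_S$ with the origin added to its log structure. It is therefore log smooth over $S$.
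\end{proof}

A \emph{toroidal blow-up} of $(V,\partial)$ is the blow-up of the intersection of two components of $\partial$, with the reduced preimage of $\partial$ as new boundary. Its charts have the form $t_2=t_1t_2'$, so it is log \'etale by (L1). It thus yields a log smooth pair, whose log differentials are pulled back from $V$. Call a prime divisor \emph{odd} for a divisor $M$ if its multiplicity in $M$ is odd.

\begin{lemma}\label{separate}
Let $(V,\partial)$ be a log smooth pair, and let $M=M_+-M_-$ be a divisor on $V$, written as the difference of its positive and negative parts.
\begin{enumerate}
\item[(i)] If the odd components of $M$ lie in $\partial$, then finitely many toroidal blow-ups make the odd components of its pull-back pairwise disjoint.
\item[(ii)] If $M$ is supported on $\partial$, then finitely many toroidal blow-ups, with centres above $M_+\cap M_-$, make the positive and negative parts of its pull-back disjoint.
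\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_i$ be the multiplicity in $M$ of the component $\partial_i$ of $\partial$. Blowing up $\partial_i\cap\partial_j$ separates these two components, and the exceptional divisor has multiplicity $n_i+n_j$.

(i) If $n_i$ and $n_j$ are odd, then $n_i+n_j$ is even. So the number of intersecting pairs of odd components drops.

(ii) Call $n_i-n_j$ the \emph{gap} of an intersecting pair with $n_i>0>n_j$, and blow up a pair with the largest gap. We have $n_j<n_i+n_j<n_i$, and a component whose strict transform meets the exceptional divisor must meet both $\partial_i$ and $\partial_j$. So every new pair has gap smaller than $n_i-n_j$. We conclude by induction on the largest gap and on the number of pairs attaining it.
\end{proof}

\section{Construction of the log smooth model}\label{sec:model}

The geometric part of Theorem~\ref{main} is the following statement.

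\begin{proposition}\label{model}
Let $(Y,B)$ be a log smooth pair, with $Y$ integral, two-dimensional and projective over $S$. Let $E$ be an elliptic curve over $U=Y\setminus B$. Then there are a log smooth pair $(\mathscr X,\partial)$, with $\mathscr X$ integral, and a projective morphism $\mathscr X\to Y$ whose restriction over $U$ is $E\to U$.
\end{proposition}

We first find equations for the branch divisor of $E\to E/\{\pm1\}$, and then resolve it.

\subsection{Equations for the branch divisor}

Choose an equation $y_0^2=x_0^3+a_0x_0+b_0$ for the generic fibre of $E$, and put $\Delta_0=4a_0^3+27b_0^2$. On $U$, the multiplicities of $\dv\Delta_0$ are divisible by $12$. Toroidal blow-ups of $Y$ do not change $U$, so by Lemma~\ref{separate}(i) we may assume that
\begin{equation}\label{odd}
\text{the odd components of $\dv\Delta_0$ are pairwise disjoint.}
\end{equation}

Let $N$ be the largest divisor on $Y$ with $2N\leq\dv a_0$ and $3N\leq\dv b_0$, where a zero function imposes no condition. For a local equation $r$ of $N$, put
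\[
x=x_0/r,\qquad a=a_0/r^2,\qquad b=b_0/r^3,\qquad \Delta=4a^3+27b^2=\Delta_0/r^6 .
\]
Then $a$ and $b$ are regular functions, and the valuation $v$ along any prime divisor satisfies
\begin{equation}\label{min}
v(a)\leq1\quad\text{or}\quad v(b)\leq2 .
\end{equation}

Changing $r$ multiplies $x$, $a$, $b$ and $\Delta$ by units. So the projective lines with coordinate $x$ glue to a $\Ps^1$-bundle $\rho\colon Z\to Y$ with a section $T_\infty$ at infinity, and the cubic
\[
\psi=x^3+ax+b
\]
defines a divisor $T\subseteq Z$ disjoint from $T_\infty$. Locally on $U$, the curve $E$ has a Weierstrass equation with unit discriminant and regular coefficients $a_0/\nu^4$ and $b_0/\nu^6$, for some rational function $\nu$. We may take $r=\nu^2$ there. Hence $\Delta$ is invertible on $U$, and $E$ is a finite double cover of $Z_U$ branched along $T+T_\infty$.

Let $\Sigma=\{\psi=\partial\psi/\partial x=0\}$ be the closed set where $T\to Y$ is not \'etale. It lies above $B$. Call a local function on $Y$ a \emph{monomial} if it is a unit times a product of powers of equations of components of $B$. Thus $\Delta$ and all its factors are monomials.

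\begin{lemma}\label{cases}
Let $z\in\Sigma$ and $q=\rho(z)$. Exactly one of the following holds in $\Og_{Y,q}$:
\begin{enumerate}
\item[(a)] $a$ and $b$ are units;
\item[(b)] $b$ is a monomial vanishing at $q$, and $b\mid a$;
\item[(c)] $a$ is an equation of a component of $B$ through $q$, and $a^2\mid b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cases clearly exclude one another. Since $\Delta(q)=0$, either (a) holds or both $a$ and $b$ vanish at $q$. Assume the latter. We claim that one of $a^3$ and $b^2$ divides the other.

Let $R$ be the strict henselisation of $\Og_{Y,q}$. Let $R'$ be the regular local ring obtained from $R$ by adjoining sixth roots of equations of the components of $B$ through $q$. There are at most two such components. The splitting cover of $\psi$ is \'etale away from $B$, and its degree divides $6$, which is invertible. By Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1}, such a Galois cover becomes trivial after adjoining these sixth roots. As $R'$ is normal, the roots $e_1,e_2,e_3$ of $\psi$ lie in $R'$.

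Let $s$ be the greatest common divisor of the differences $e_i-e_j$ in the factorial ring $R'$. The three elements
\[
(e_1-e_2)/s,\qquad(e_2-e_3)/s,\qquad(e_3-e_1)/s
\]
have sum zero, so they are pairwise coprime. They divide $\Delta$, which has at most two distinct prime factors in $R'$. Hence one of them is a unit. From $e_1+e_2+e_3=0$ we get $3e_i=\sum_j(e_i-e_j)$, so each $e_i/s$ lies in $R'$. The polynomial $x^3+(a/s^2)x+b/s^3$ therefore has coefficients in $R'$, and at least two distinct roots in the residue field. So $a/s^2$ or $b/s^3$ is a unit. This proves the claim in $R'$, and faithful flatness gives it in $\Og_{Y,q}$.

Whichever of $a^3$ and $b^2$ divides the other also divides $\Delta$, and so is a monomial. Let $v$ run over the valuations of the components of $B$ through $q$.

If $b^2\mid a^3$, then $3v(a)\geq2v(b)$. By \eqref{min} this forces $v(b)\leq2$, and then $v(a)\geq v(b)$. This is case (b).

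If $a^3\mid b^2$, then $2v(b)\geq3v(a)$. By \eqref{min} this forces $v(a)\leq1$, and then $v(b)\geq2v(a)$. When $v(a)=1$ we have $v(\Delta)=3$, so by \eqref{odd} only one component through $q$ has $v(a)=1$. This is case (c).
\end{proof}

\begin{lemma}\label{binomial}
Near $z\in\Sigma$, the divisor $T$ has the equation shown below, where $u$ is a unit and $dw$ generates $\Omega^1_{Z/Y}$. This holds Zariski locally in cases (a) and (b). In case (c) it holds \'etale locally, for a suitable function $\theta$ on the base.
\[
\begin{array}{c|c|c|c|c}
\text{case}&w&k&m&\text{equation of }T\\ \hline
\text{(a)}&3x^2+a&2&\Delta&w^k-um\\
\text{(b)}&x&3&b&w^k-um\\
\text{(c)}&x-a\theta&2&a&w(w^k-um)
\end{array}
\]
In each case $\Sigma=\{w=m=0\}$ near $z$, and the same case occurs at all nearby points of $\Sigma$.
\end{lemma}

\begin{proof}
(a) We have the identity
\[
27(\psi-2b)\psi=(3x^2+4a)w^2-\Delta .
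\]
At $z$, the factors $\psi-2b$ and $3x^2+4a$ take the non-zero values $-2b$ and $3a$. Also $\partial w/\partial x=6x$ is non-zero at $z$, since $3x^2=-a$ there. As $w=\partial\psi/\partial x$, the identity gives the description of $\Sigma$ as well.

(b) Take $u=-1-(a/b)x$. It is a unit because $x(z)=0$.

(c) Since $a(q)=0$, the equation $a\theta^3+\theta+b/a^2=0$ defines an \'etale neighbourhood of $q$. On it we have $\psi=w\bigl(w^2+a(1+3\theta x)\bigr)$. Take $u=-1-3\theta x$, which is a unit because $x(z)=0$.

In cases (b) and (c), $\Delta$ is a unit times $b^2$ and $a^3$, respectively. Where it vanishes we have $\psi=x^3$, so $\Sigma=\{w=m=0\}$ again. Finally, since $m$ vanishes on $\Sigma$, the conditions of Lemma~\ref{cases} persist at nearby points of $\Sigma$.
\end{proof}

\subsection{Resolution and the double cover}

\begin{proof}[Proof of Proposition~\ref{model}]
We shall construct a composite of blow-ups $Z'\to Z$, with centres above $\Sigma$, such that $Z'$ and the reduced preimage $\partial'$ of $\rho^{-1}(B)+T+T_\infty$ form a log smooth pair. The pair $(Z,\rho^{-1}(B))$ is log smooth because $\rho$ is smooth. Away from $\Sigma$, the divisor $T+T_\infty$ is \'etale over $Y$, so Lemma~\ref{boundary}(ii) allows us to add it to the boundary. It remains to work near one connected component $\Sigma_0$ of $\Sigma$, away from $T_\infty$. All points of $\Sigma_0$ belong to the same case of Lemma~\ref{binomial}.

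\emph{Step 1: blowing up.} With the notation of that lemma, put
\[
H=\{w=0\},\qquad M=kH-\dv(m).
\]
By Lemma~\ref{boundary}(ii), the boundary $\rho^{-1}(B)+H$ gives a log smooth pair near each point of $\Sigma_0$. Its log differentials relative to $(Y,B)$ are freely generated by $d\log w$. We now separate the positive and negative parts of $M$ by toroidal blow-ups of this pair.

In cases (a) and (b), the divisors $H$ and $M$ do not depend on the choice of $r$. They are thus defined on an open neighbourhood of $\Sigma_0$, on which $M_+\cap M_-=\Sigma_0$ as sets. Apply Lemma~\ref{separate}(ii) there. Each centre is closed in the preimage of $\Sigma_0$, so the blow-ups extend to blow-ups over all of $Z$.

In case (c), first blow up $\Sigma_0$, which is locally $\{x=a=0\}$. Then blow up the intersection of the exceptional divisor with the strict transform of $\{a=0\}$. Neither centre involves $\theta$. On an \'etale neighbourhood where $\theta$ exists, both blow-ups are toroidal, because $(x,a)=(w,a)$. The two exceptional divisors have multiplicities $1$ and $0$ in the pull-back of $M$. The only negative component, the strict transform of $\{a=0\}$, now meets neither the first of them nor the strict transform of $H$.

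\emph{Step 2: adding $T$ to the boundary.} Work above a neighbourhood of $z\in\Sigma_0$ as in Lemma~\ref{binomial}. Let $B'$ be the reduced preimage of $B$ in $Z'$, and let $H'$ be the strict transform of $H$. By Step~1, the boundary $B'+H'$ gives a log smooth pair, and the function
\[
\lambda=\frac{w^k}{um}
\]
has disjoint zeros and poles. It is therefore a morphism to $\Ps^1$. Put $T'=\lambda^{-1}(1)$. Since $m$ is a unit outside $B'$, the preimage of $\rho^{-1}(B)\cup\{w^k=um\}$ is $B'\cup T'$.

Near $T'$ the function $\lambda$ is a unit. Relative to $(Y,B)$ we have $d\log m=0$, and so
\[
d\lambda=\lambda\Bigl(k-\frac wu\,\frac{\partial u}{\partial w}\Bigr)\,d\log w .
\]
The bracket takes the invertible value $k\in\{2,3\}$ at $z$, so it is a unit once the neighbourhood of $z$ is small enough. Toroidal blow-ups are log \'etale, so $d\log w$ still generates the relative log differentials. Hence $d\lambda$ vanishes nowhere on $T'$ relative to $(Y,B)$, and a fortiori relative to $S$. Lemma~\ref{boundary}(ii), with $h=\lambda-1$, shows that $B'+H'+T'$ is the boundary of a log smooth pair.

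In cases (a) and (b) we have $\partial'=B'+T'$. We remove $H'$ by Lemma~\ref{boundary}(i), which applies because $H$ is \'etale over $Y$.

In case (c) we have $\partial'=B'+H'+T'$ on the \'etale neighbourhood. Regularity, normal crossings and log smoothness are \'etale local. The crossings are also strict on $Z'$ itself. Indeed, the components of $B'$ are regular by construction, and the strict transform of $T$ is regular because $H'\subseteq\lambda^{-1}(0)$ is disjoint from $T'$. This completes the construction of $(Z',\partial')$.

\emph{Step 3: the double cover.} The function field of $E$ is obtained from that of $Z'$ by adjoining a square root of $\varphi=x_0^3+a_0x_0+b_0$. The cover $E\to Z_U$ is \'etale outside $T+T_\infty$, so the odd components of $\dv\varphi$ lie in $\partial'$. By Lemma~\ref{separate}(i), further toroidal blow-ups make them pairwise disjoint. These blow-ups do not affect $Z_U$, where the components of $\partial'$ are already disjoint. We keep the notation $(Z',\partial')$ for the result.

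Let $\mathscr X$ be the normalisation of $Z'$ in the function field of $E$, and let $\partial$ be the reduced preimage of $\partial'$. Locally on $Z'$, and up to a square, $\varphi$ is either a unit or an equation $t$ of one component of $\partial'$. In the first case $\mathscr X\to Z'$ is finite \'etale. In the second it is given by $y^2=t$, and $y$ replaces $t$ in a regular system of parameters. In both cases $\mathscr X$ is regular, $\partial$ has strict normal crossings, and $\mathscr X\to Z'$ is finite and log \'etale by (L1). So $(\mathscr X,\partial)$ is a log smooth pair, projective over $Y$. Its restriction over $U$ is $E$, because $E$ is normal and finite over $Z_U$.
\end{proof}

\subsection{Proof of the main theorem}

For the base curve we use the following known result.

\begin{theorem}[Saito, Stix]\label{curves}
Let $C$ be a smooth, projective, geometrically integral curve over $K$. Let $D'$ be an effective divisor on $C$, \'etale over $K$, with $2g(C)+\deg D'>2$. If $H^1(\ol C,\F_\ell)$ and $D'$ are tame, there is a log smooth pair $(\mathscr C,B)$, projective over $S$, with generic fibre $(C,D')$.
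\end{theorem}

For $p>0$ this is \cite[Theorem 1.2 and Addendum (1)]{Stix}. The hypothesis there is that $H^1(\ol C\setminus\ol{D'},\F_\ell)$ be tame. This group is an extension of a subrepresentation of $\F_\ell(-1)^{D'(\ol K)}$ by $H^1(\ol C,\F_\ell)$, and $P$ acts semisimply on it, so the hypothesis holds. For $p=0$, every regular normal crossings model is log smooth. In both cases, blowing up the self-crossings of the boundary makes it strict, and a regular proper model of a curve is projective \cite[\S8.3]{Liu}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{etale} and~\ref{tame}, Theorem~\ref{curves} applies to $D'=D+A$. Using Lemma~\ref{boundary}(i), remove the closure of $A$ from the resulting boundary. This gives a log smooth pair $(\mathscr C,B)$ with $\mathscr C\setminus B=C\setminus D$. Proposition~\ref{model}, applied to $E=f^{-1}(C\setminus D)$, gives a log smooth pair $(\mathscr X,\partial)$ and a projective morphism $\phi\colon\mathscr X\to\mathscr C$. Removing all horizontal components of $B$ and of $\partial$, again by Lemma~\ref{boundary}(i), proves (i).

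The morphism $\mathscr X_K\to C$ is a regular projective model of the generic fibre of $f$, and it agrees with $X$ over $C\setminus D$. By the universal property of the minimal regular model \cite[\S9.3]{Liu}, this identification extends to a $C$-morphism $\mu\colon\mathscr X_K\to X$. It is projective because $\mathscr X_K$ is. This proves (ii).
\end{proof}

\begin{remark}
Conditions 1 and 2 entered only through Proposition~\ref{tame}. If $f$ is smooth, then $D$ is empty, and the section embeds $H^1(\ol C,\F_\ell)$ in $H^1(\ol X,\F_\ell)$. Tameness of the latter group can then replace both conditions, and $\mu$ is an isomorphism. This recovers \cite[Theorem 5.3]{OS} as well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Gow} R.~Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4805--4812.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

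\bibitem{Hor} E.~Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. \textbf{31} (1975), 43--85.

\bibitem{Kato} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem{Lip} J.~Lipman, \emph{Topological invariants of quasi-ordinary singularities}, Mem. Amer. Math. Soc. \textbf{74} (1988), no.~388.

\bibitem{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem{Mir} R.~Miranda, \emph{Smooth models for elliptic threefolds}, in: The birational geometry of degenerations, Progr. Math. \textbf{29}, Birkh\"auser, 1983, 85--133.

\bibitem{Nak} C.~Nakayama, \emph{Nearby cycles for log smooth families}, Compositio Math. \textbf{112} (1998), 45--75.

\bibitem{Ogus} A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge Univ. Press, 2018.

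\bibitem{OS} O.~Overkamp and A.~Smeets, \emph{On logarithmic reduction of cohomologically tame elliptic surfaces}, arXiv:2212.01070.

\bibitem{Sai87} T.~Saito, \emph{Vanishing cycles and geometry of curves over a discrete valuation ring}, Amer. J. Math. \textbf{109} (1987), 1043--1085.

\bibitem{Sai04} T.~Saito, \emph{Log smooth extension of a family of curves and semi-stable reduction}, J. Algebraic Geom. \textbf{13} (2004), 287--321.

\bibitem{Stix} J.~Stix, \emph{A logarithmic view towards semistable reduction}, J. Algebraic Geom. \textbf{14} (2005), 119--136; numbering as in arXiv:math/0305255.

\bibitem{Szy} M.~Szyd\l o, \emph{Flat regular models of elliptic schemes}, Ph.D. thesis, Harvard University, 1999.

\end{thebibliography}

\end{document}
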